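\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{Topological conjugacy of subshifts and strong shift equivalence of symbolic matrix bisystems}
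\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto classified subshifts up to topological conjugacy by properly strong shift equivalence of their canonical symbolic matrix bisystems. We prove an optimal quantitative form of this theorem. If $\rho$ is the least coding range of a conjugacy between two subshifts, then the least number of steps in such an equivalence lies between $\rho$ and $3\rho$. For every $\rho$, each value in this interval is attained by shifts of finite type. We also decide whether the word ``properly'' can be omitted, as it can for symbolic matrix systems. It can be omitted when one of the two subshifts is rigid, for instance minimal. Even shift equivalence then implies conjugacy, and rigid subshifts are classified by their bidimension triples. It cannot be omitted in general: we construct arbitrarily many mixing shifts of finite type, no two of them shift equivalent, whose canonical symbolic matrix bisystems are strong shift equivalent in $1$-step.
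\end{abstract}

Contents:
\begin{enumerate}
\item Introduction
\item Subshifts and symbolic matrix bisystems
\item The number of steps in a properly strong shift equivalence
\item Rigid subshifts and bidimension triples
\item Strong shift equivalence without topological conjugacy
\end{enumerate}

\section{Introduction}

R.~Williams \cite{Wi} translated topological conjugacy of shifts of finite type into strong shift equivalence of nonnegative matrices. M.~Nasu \cite{Na} factorized every conjugacy of subshifts into bipartite codes and extended the classification to sofic shifts. For general subshifts, K.~Matsumoto \cite{Ma99} introduced symbolic matrix systems and two relations on them. One is properly strong shift equivalence, which follows the bipartite codes closely. The other is strong shift equivalence, which is simpler and formally weaker. For the canonical systems of subshifts, each of the two characterizes conjugacy.

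In \cite{Ma} he developed a two-sided theory, based on $\lambda$-graph bisystems and their matrix presentations, the symbolic matrix bisystems. Its classification theorem \cite[Theorem 1.1]{Ma} states that the properly strong shift equivalence class of the canonical symbolic matrix bisystem is a complete conjugacy invariant of a subshift. The theorem gives no estimate for the number of steps. Strong shift equivalence of bisystems is also defined in \cite{Ma} and shown to be necessary for conjugacy, but its sufficiency is not decided there. This paper settles both points.

We say that a conjugacy $x\in\Lambda\mapsto y\in\Lambda'$ has \emph{type} $(a,b)$ if $y_0$ is determined by $x_{[0,a]}$ and $x_0$ is determined by $y_{[-b,0]}$. If a conjugacy and its inverse have radius $k$, its composition with $\sigma^k$ has type $(2k,2k)$. The \emph{coding range} $\rho(\Lambda,\Lambda')$ is the least $\ell\ge1$ for which there is a conjugacy of type $(\ell,\ell)$. Let $\pr(\Lambda,\Lambda')$ be the least $N\ge 1$ such that the canonical symbolic matrix bisystems are properly strong shift equivalent in $N$-step. With the convention $\min\emptyset=\infty$, Matsumoto's theorem says that $\rho$ is finite exactly when $\pr$ is. We determine all pairs of values that they take.

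\begin{theorem}[Theorem \ref{thm:steps}]
For all subshifts $\Lambda,\Lambda'$,
\[
\rho(\Lambda,\Lambda')\le\pr(\Lambda,\Lambda')\le3\rho(\Lambda,\Lambda').
\]
Conversely, for all positive integers $\ell\le N\le3\ell$ there are shifts of finite type with $\rho(\Lambda,\Lambda')=\ell$ and $\pr(\Lambda,\Lambda')=N$. For $N=3\ell$ they can be chosen mixing.
\end{theorem}

The upper bound comes from higher block presentations and common refinements, which are the classical tools for decomposing a conjugacy (\cite{Wi}, \cite{Na}, cf.\ \cite{Wa}, \cite{Ep}). The main point is that it cannot be lowered, whatever conjugacy and whatever intermediate bisystems are used. For this we apply the theorem of Pudl\'ak and T\r{u}ma \cite{PT} on finite partition lattices.

We next weaken the equivalence relation. Call a subshift \emph{rigid} if no admissible word can be replaced, in every context, by one fixed different word of the same length. Minimal subshifts are rigid, and so are subshifts of zero entropy having an invariant probability measure of full support. The \emph{bidimension triple} of a subshift, introduced in \cite{Ma2}, is an ordered group with an automorphism. It depends only on the canonical bisystem with its labels erased.

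\begin{theorem}[Theorem \ref{thm:rigid}]
Let $\Lambda$ be a rigid subshift and $\Lambda'$ any subshift. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\Lambda$ and $\Lambda'$ are topologically conjugate.
\item[\textup{(ii)}] Their canonical symbolic matrix bisystems are strong shift equivalent.
\item[\textup{(iii)}] Their canonical symbolic matrix bisystems are shift equivalent.
\end{enumerate}
If the shift equivalence has lag $\ell$, then $\pr(\Lambda,\Lambda')\le3\ell$. Two rigid subshifts are topologically conjugate if and only if their bidimension triples are isomorphic.
\end{theorem}

In view of \cite{Ma99} one would expect (i) and (ii) to be equivalent for all subshifts. This fails even for mixing shifts of finite type.

\begin{theorem}[Theorem \ref{thm:counter}]
For every $r\ge2$ there are $3\times3$ matrices $A_0,\dots,A_{r-1}$ with positive integer entries, no two of which are shift equivalent, such that the canonical symbolic matrix bisystems of any two of their edge shifts are strong shift equivalent in $1$-step. In particular, strong shift equivalence of canonical bisystems implies neither topological conjugacy nor properly strong shift equivalence.
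\end{theorem}

For these edge shifts the bidimension group is the bilateral dimension group that goes back to Krieger \cite{Kr} (cf.\ \cite{KP}, \cite{Ma3}). The examples therefore also show that this ordered group, with its shift automorphism, does not determine the shift equivalence class of the matrix.

Section 2 collects the definitions and the facts that we take from \cite{Ma}. The three theorems are proved in Sections 3, 4 and 5, respectively. Section 5 ends with a correction concerning the $C^*$-algebras of \cite{Ma}.

We write $\N=\{1,2,\dots\}$ and $\Zp=\N\cup\{0\}$. An interval is a finite set of consecutive integers.

\section{Subshifts and symbolic matrix bisystems}

We refer to \cite{LM} for symbolic dynamics. The set of admissible words of length $l$ of a subshift $\Lambda\subset\Sigma^\Z$ is $B_l(\Lambda)$. We always take $\Sigma=B_1(\Lambda)$.

The entries of a symbolic matrix are finite formal sums of symbols. A product of symbolic matrices is a symbolic matrix whose symbols are words. We write $\mathcal A\overset{\varphi}{\simeq}\mathcal B$, or just $\mathcal A\simeq\mathcal B$, if a bijection $\varphi$ between two sets of symbols, called a specification, turns $\mathcal A$ into $\mathcal B$. The specification $\kappa$ reverses words of length two.

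A \emph{symbolic matrix bisystem} $(\cM^-,\cM^+)$ consists of $m(l)\times m(l+1)$ symbolic matrices $\cM^\pm_{l,l+1}$, $l\in\Zp$, over finite alphabets $\Sigma^\pm$. They have no zero rows or columns, no symbol occurs twice in a column, and
\[
\cM^-_{l,l+1}\cM^+_{l+1,l+2}\overset{\kappa}{\simeq}\cM^+_{l,l+1}\cM^-_{l+1,l+2}.
\]
Put $\cM^\pm_{l,l+n}=\cM^\pm_{l,l+1}\cdots\cM^\pm_{l+n-1,l+n}$. The bisystem satisfies \emph{FPCC} if $m(0)=1$, $\Sigma^-=\Sigma^+$, and the words in each entry of $\cM^-_{0,l}$ are the reversals of those in the same entry of $\cM^+_{0,l}$. It then presents the subshift whose admissible words are those occurring in the matrices $\cM^+_{l,l+n}$. Replacing every symbol by $1$ gives a nonnegative integer matrix, which we denote by the corresponding italic letter.

The \emph{canonical} symbolic matrix bisystem of $\Lambda$ (\cite[Section 5]{Ma}) can be described as follows. The set $V_l$ of \emph{vertices} of level $l$ consists of the sets of words
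\[
\{w\in\Sigma^l\mid x_{(-\infty,0]}\,w\,x_{[l+1,\infty)}\in\Lambda\},\qquad x\in\Lambda.
\]
For a vertex $v$ and words $\mu,\nu$, the set $\mu^{-1}v\nu^{-1}=\{w\mid\mu w\nu\in v\}$ is either empty or a vertex. For $u\in V_l$ and $v\in V_{l+1}$ one puts
\[
\cM^-_{l,l+1}(u,v)=\sum_{\beta\in\Sigma,\ \beta^{-1}v=u}\beta,
\qquad
\cM^+_{l,l+1}(u,v)=\sum_{\alpha\in\Sigma,\ v\alpha^{-1}=u}\alpha.
\]
This bisystem satisfies FPCC and presents $\Lambda$.

\begin{definition}[{\cite[Definition 6.1]{Ma}}]
Let $(\cM^-,\cM^+)$ and $(\cN^-,\cN^+)$ satisfy FPCC and have alphabets $\Sigma,\Sigma'$. They are \emph{properly strong shift equivalent in $1$-step} if there are alphabets $C,D$, injections $\varphi:\Sigma\to C\cdot D$ and $\varphi':\Sigma'\to D\cdot C$, and symbolic matrices $\cP_j,\cY_j$ over $C$ and $\cQ_j,\cX_j$ over $D$ of matching sizes, such that
\begin{gather*}
\cM^+_{l,l+1}\overset{\varphi}{\simeq}\cP_{2l}\cQ_{2l+1},\qquad
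\cN^+_{l,l+1}\overset{\varphi'}{\simeq}\cQ_{2l}\cP_{2l+1},\\
\cM^-_{l,l+1}\overset{\kappa\varphi}{\simeq}\cX_{2l}\cY_{2l+1},\qquad
\cN^-_{l,l+1}\overset{\kappa\varphi'}{\simeq}\cY_{2l}\cX_{2l+1},\\
\cY_j\cP_{j+1}\overset{\kappa}{\simeq}\cP_j\cY_{j+1},\quad
\cX_j\cQ_{j+1}\overset{\kappa}{\simeq}\cQ_j\cX_{j+1}\quad(j\text{ odd}),\\
\cX_j\cP_{j+1}\overset{\kappa}{\simeq}\cP_j\cX_{j+1},\quad
\cY_j\cQ_{j+1}\overset{\kappa}{\simeq}\cQ_j\cY_{j+1}\quad(j\text{ even}).
\end{gather*}
An equivalence in $N$-step is a chain of $N$ such steps through bisystems satisfying FPCC.
\end{definition}

\begin{definition}\label{def:SE}
Let $(\cM^-,\cM^+)$ and $(\cN^-,\cN^+)$ be symbolic matrix bisystems with sizes $m(l)$ and $n(l)$. They are \emph{shift equivalent of lag $\ell\in\N$} if there are $m(l)\times n(l+\ell)$ matrices $\cH_l$ and $n(l)\times m(l+\ell)$ matrices $\cK_l$, $l\in\Zp$, over fixed finite alphabets, such that
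\begin{equation}\label{eq:SE}
\begin{aligned}
\cH\cK&\simeq(\cM^-\cM^+)^\ell,&\qquad \cM^\pm\cH&\simeq\cH\cN^\pm,\\
\cK\cH&\simeq(\cN^-\cN^+)^\ell,&\qquad \cN^\pm\cK&\simeq\cK\cM^\pm.
\end{aligned}
\end{equation}
Here the levels of consecutive factors match. Each of the six relations is required at every starting level $l\in\Zp$, with a specification independent of $l$.
\end{definition}

The case $\ell=1$ is exactly \emph{strong shift equivalence in $1$-step} (\cite[Definition 6.16]{Ma}), and chains of such steps define \emph{strong shift equivalence}. The general case is modelled on the shift equivalence of \cite{Ma99}. If $(\cH,\cK)$ and $(\cH',\cK')$ are consecutive shift equivalences of lags $\ell$ and $\ell'$, then $(\cH\cH',\cK'\cK)$ is one of lag $\ell+\ell'$. Indeed,
\[
\cH\cH'\cK'\cK\simeq\cH(\cN^-\cN^+)^{\ell'}\cK\simeq\cH\cK(\cM^-\cM^+)^{\ell'}\simeq(\cM^-\cM^+)^{\ell+\ell'},
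\]
and the other relations follow in the same way. Hence strong shift equivalence in $\ell$-step implies shift equivalence of lag $\ell$.

A conjugacy $x\in\Lambda\mapsto y\in\Lambda'$ is a \emph{bipartite code} (\cite{Na}) if there are finite sets $C,D$ and injections $\varphi:\Sigma\to C\times D$ and $\varphi':\Sigma'\to D\times C$ such that
\begin{equation}\label{eq:bip}
\varphi(x_n)=(c_n,d_n)\ \text{ for all }n
\quad\Longrightarrow\quad
\varphi'(y_n)=(d_n,c_{n+1})\ \text{ for all }n.
\end{equation}
The identity map is a bipartite code, with $C$ a singleton. A bipartite code remains one after renaming the letters or restricting to a subshift.

\begin{proposition}[Matsumoto]\label{prop:Ma}
\hfill
\begin{enumerate}
\item[\textup{(i)}] If there is a bipartite code $\Lambda\to\Lambda'$, the canonical bisystems of $\Lambda$ and $\Lambda'$ are properly strong shift equivalent in $1$-step.
\item[\textup{(ii)}] If two bisystems satisfying FPCC are properly strong shift equivalent in $1$-step, then \eqref{eq:bip} defines a bipartite code between the subshifts they present.
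\item[\textup{(iii)}] Bisystems as in \textup{(ii)} are strong shift equivalent in $1$-step.
\end{enumerate}
\end{proposition}

These are Corollary 6.9, Proposition 6.12 with its proof, and Proposition 6.18 of \cite{Ma}. By (i) and (ii), $\pr(\Lambda,\Lambda')$ is the least $N\ge1$ for which there is a chain of $N$ bipartite codes from $\Lambda$ to $\Lambda'$.

\section{The number of steps in a properly strong shift equivalence}

A composition of $N$ bipartite codes has type $(N,N)$, so that $\rho\le\pr$. For the opposite direction we fix integers $a\ge1$ and $0\le b\le a$.

\begin{lemma}\label{lem:upper}
If there is a conjugacy $\Lambda\to\Lambda'$ of type $(a,b)$, then $\pr(\Lambda,\Lambda')\le2a+b$.
\end{lemma}

\begin{proof}
Write the conjugacy as $x\mapsto y$. For intervals $I,J$, not both empty, let $\Lambda(I,J)$ be the image of $\Lambda$ under the injective map $x\mapsto(x_{n+I},y_{n+J})_{n\in\Z}$. Write $I\to I'$ if $I\subset I'\cup(I'-1)$ and $I'\subset I\cup(I+1)$. This holds if both intervals are empty. It also holds if both are nonempty and each endpoint of $I'$ exceeds the corresponding endpoint of $I$ by $0$ or $1$.

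Suppose that $I\to I'$ and $J\to J'$, and put
\[
c_n=(x_{n+(I\cap(I'-1))},\,y_{n+(J\cap(J'-1))}),\qquad
d_n=(x_{n+(I\cap I')},\,y_{n+(J\cap J')}).
\]
The letter $(x_{n+I},y_{n+J})$ and the pair $(c_n,d_n)$ determine each other. So do $(x_{n+I'},y_{n+J'})$ and $(d_n,c_{n+1})$. Thus the natural map $\Lambda(I,J)\to\Lambda(I',J')$ is a bipartite code. We obtain three chains, of lengths $a$, $a$ and $b$:
\begin{align*}
&\Lambda([0,k],\emptyset),&&k=0,\dots,a,\\
&\Lambda([k,a],[\max(0,k-b),k]),&&k=0,\dots,a,\\
&\Lambda(\emptyset,[k,a]),&&k=a-b,\dots,a.
\end{align*}
Since $x_{[0,a]}$ determines $y_0$, the second chain begins where the first ends, up to renaming letters. Since $y_{[a-b,a]}$ determines $x_a$, the third begins where the second ends. Together they lead from $\Lambda$ to $\Lambda'$.
\end{proof}

We will show that equality can hold. Put $P=4a$, and let $G$ be a set of $2P$ symbols $\sx_t,\sy_t$, $t\in\Z/P\Z$. Call $F\subset G$ \emph{closed} if for all $t$
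\begin{equation}\label{eq:rules}
\sx_t,\dots,\sx_{t+a}\in F\ \Longrightarrow\ \sy_t\in F,
\qquad
\sy_{t-b},\dots,\sy_t\in F\ \Longrightarrow\ \sx_t\in F.
\end{equation}
Let $\cl(F)$ be the least closed set containing $F$. For an arc $I\subsetneq\Z/P\Z$ write $\sx_I=\{\sx_t\mid t\in I\}$, and similarly $\sy_I$. Then
\begin{equation}\label{eq:cones}
\begin{aligned}
\cl(\sx_I)&=\sx_I\cup\{\sy_t\mid[t,t+a]\subset I\},\\
\cl(\sy_I)&=\sy_I\cup\{\sx_t\mid[t-b,t]\subset I\},
\end{aligned}
\end{equation}
because the right hand sides are closed. The number of $\sx$-symbols in these two sets is $|I|$ and $\max(0,|I|-b)$, respectively.

\begin{lemma}\label{lem:support}
There are a finite set $Z$, functions $\xi_t,\eta_t$ $(t\in\Z/P\Z)$ on $Z$, and an assignment of a closed set $S(f)\subset G$ to every function $f$ on $Z$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $\eta_t$ is a function of $\xi_t,\dots,\xi_{t+a}$, and $\xi_t$ is a function of $\eta_{t-b},\dots,\eta_t$. Each value of $\xi_t$ or $\eta_t$ determines $t$.
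\item[\textup{(ii)}] $S(\xi_t)=\cl\{\sx_t\}$ and $S(\eta_t)=\cl\{\sy_t\}$.
\item[\textup{(iii)}] If $f$ is a function of $f_1,\dots,f_k$, then $S(f)\subset\cl(S(f_1)\cup\dots\cup S(f_k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{PT}, every finite lattice is isomorphic to a sublattice of the lattice of equivalence relations on a finite set. Apply this to the closed subsets of $G$, ordered by reverse inclusion. We get equivalence relations $\theta_F$ on a finite set $Z$ with
\[
\theta_{\cl(F\cup F')}=\theta_F\cap\theta_{F'},\qquad
\theta_{F\cap F'}=\theta_F\vee\theta_{F'},\qquad
\theta_F\subset\theta_{F'}\iff F\supset F'.
\]
After passing to $Z/\theta_G$, we may assume that $\theta_G$ is equality. Given $f$, consider the closed sets $F$ such that $f$ is constant on each $\theta_F$-class. This family contains $G$, and by the second formula it is stable under intersection. Let $S(f)$ be its least member. Put
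\[
\xi_t(z)=(t,\ \theta_{\cl\{\sx_t\}}\text{-class of }z),\qquad
\eta_t(z)=(t,\ \theta_{\cl\{\sy_t\}}\text{-class of }z).
\]
The first formula gives (iii), the third gives (ii), and the two together with \eqref{eq:rules} give (i).
\end{proof}

\begin{proposition}\label{prop:lower}
There are mixing shifts of finite type $\Lambda,\Lambda'$ without fixed points that admit a conjugacy of type $(a,b)$ and satisfy $\pr(\Lambda,\Lambda')=2a+b$.
\end{proposition}

\begin{proof}
\emph{Construction.} Choose $z_0\in Z$. Put $T_{z_0}=4P$, and $T_z=3P$ for $z\ne z_0$. Form a directed cycle by taking, for each $z\in Z$ in turn, one \emph{marked} edge followed by a \emph{block} of unmarked edges $e_{z,1},\dots,e_{z,T_z}$. Let $n$ be the length of this cycle. At one of its vertices attach a second cycle, consisting of $n+1$ marked edges. The edge shift of the resulting graph is mixing and has no fixed points. Its only points fixed by $\sigma^n$ are those running around the first cycle.

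We label the graph in two ways. In both, each marked edge has a letter of its own. The edge $e_{z,t}$ has the label $\xi_t(z)$ in the first labeling and $\eta_t(z)$ in the second. At each vertex at most one unmarked edge enters and at most one leaves. Hence a path containing a marked edge is determined by either of its label sequences. Both labelings are therefore injective on the edge shift. Their images $\Lambda,\Lambda'$ are mixing shifts of finite type, and we obtain a conjugacy $\Lambda\to\Lambda'$. It has type $(a,b)$. Indeed, a window that contains a marked letter determines the underlying path, and to any other window we can apply Lemma \ref{lem:support} (i).

By Lemma \ref{lem:upper}, it remains to exclude a chain of $N<2a+b$ bipartite codes from $\Lambda$ to $\Lambda'$. Suppose that one exists, and note that $N+1<P$. Let $x\in\Lambda$ and $y\in\Lambda'$ be the label sequences of the path that runs around the first cycle and has the block of $z_0$ at positions $1,\dots,4P$. Let $x^k$ be the image of $x$ under the first $k$ codes. Then $x^k_j=\Psi_k(x_{[j,j+k]})$ for a block map $\Psi_k$. As $x^N$ is fixed by $\sigma^n$, we have $x^N=\sigma^s(y)$ for some $s$.

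\emph{We may take $0\le s\le N$.} For $1\le j\le4P-N$, the word $x_{[j,j+N]}$ also occurs in $x$ at position $j+P$ or $j-P$. Hence $y_{j+s}$ equals $y_{j+s+P}$ or $y_{j+s-P}$. A marked letter occurs only once in each period $n>P$, so $y_{j+s}$ is unmarked. This gives $4P-N>3P$ consecutive unmarked positions. They must lie in a copy of the block of $z_0$, so $s$ is congruent modulo $n$ to one of $0,\dots,N$.

\emph{The chain as a family of functions on $Z$.} For $0\le k\le N$ and $t\in\Z/P\Z$ put
\[
w^k_t(z)=\Psi_k(\xi_t(z),\dots,\xi_{t+k}(z)).
\]
For $1\le t\le2P$ this is the letter of $x^k$ at the position of $e_{z,t}$. Thus $w^0_t=\xi_t$ and, by the preceding paragraph, $w^N_t=\eta_{t+s}$. By \eqref{eq:bip} there are functions $c^k_t,d^k_t$ on $Z$, for $0\le k<N$, such that
\begin{equation}\label{eq:messages}
w^k_t\leftrightarrow(c^k_t,d^k_t),\qquad
w^{k+1}_t\leftrightarrow(d^k_t,c^k_{t+1}),
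\end{equation}
where $\leftrightarrow$ means that each side is a function of the other. It follows that $w^k_t$ is a function of $k+1$ consecutive $\xi$'s, and also of $N-k+1$ consecutive $\eta$'s. By Lemma \ref{lem:support} and \eqref{eq:cones},
\begin{equation}\label{eq:count}
|\{i\mid\sx_i\in S(w^k_t)\}|\le\min\{k+1,\ \max(0,N-k+1-b)\}.
\end{equation}

The sets $S(w^0_t)=\{\sx_t\}$ contain no $\sy$-symbol, whereas the sets $S(w^N_t)$ do. Take the least $k\ge1$ such that $S(w^k_t)$ contains a $\sy$-symbol for some $t$, and put
\[
F=S(d^{k-1}_t)\cup S(c^{k-1}_{t+1}).
\]
By \eqref{eq:messages} and Lemma \ref{lem:support} (iii),
\[
F\subset S(w^{k-1}_t)\cup S(w^{k-1}_{t+1}),\qquad F\subset S(w^k_t)\subset\cl(F).
\]
So $F$ contains no $\sy$-symbol, but $\cl(F)$ does. Then $F$ must violate the first rule of \eqref{eq:rules}. Hence $F$, and with it $S(w^k_t)$, contains at least $a+1$ of the $\sx$-symbols. Now \eqref{eq:count} gives $k\ge a$ and $N-k\ge a+b$, contrary to $N<2a+b$.
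\end{proof}

\begin{theorem}\label{thm:steps}
The inequalities $\rho(\Lambda,\Lambda')\le\pr(\Lambda,\Lambda')\le3\rho(\Lambda,\Lambda')$ hold for all subshifts. For all positive integers $\ell\le N\le3\ell$ there is a pair of shifts of finite type with $\rho=\ell$ and $\pr=N$. For $N=3\ell$ both can be chosen mixing.
\end{theorem}

\begin{proof}
We have seen the first inequality, and the second is Lemma \ref{lem:upper} with $a=b$. For $a=b=\ell$, the pair in Proposition \ref{prop:lower} has $\pr=3\ell$ and $\rho\le\ell$, hence $\rho=\ell$.

Let $\Gamma$ be the full $2$-shift and $\Gamma'$ its $(\ell+1)$-block presentation. The first chain in the proof of Lemma \ref{lem:upper} shows that $\pr(\Gamma,\Gamma')\le\ell$. Since $\Gamma'$ has $2^{\ell+1}$ letters, $\rho(\Gamma,\Gamma')\ge\ell$. So both numbers equal $\ell$. This settles the case $N=1$.

For $N\ge2$ put $a=\lceil N/3\rceil$ and $b=N-2a$, so that $0\le b\le a\le\ell$. Take $\Lambda,\Lambda'$ from Proposition \ref{prop:lower}, and form $\Lambda\sqcup\Gamma$ and $\Lambda'\sqcup\Gamma'$ using disjoint alphabets. All four components are irreducible, and only $\Gamma,\Gamma'$ have fixed points. Hence every conjugacy between the unions maps $\Lambda$ onto $\Lambda'$ and $\Gamma$ onto $\Gamma'$. Conversely, conjugacies of the components combine to a conjugacy of the unions. Chains of bipartite codes also combine, once the shorter chain is padded with identity maps. Therefore each of $\rho$ and $\pr$ for the unions is the larger of its two values for the components. This gives $\rho=\ell$ and $\pr=N$.
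\end{proof}

The shifts of finite type in Proposition \ref{prop:lower} have large memory. We do not claim that the factor $3$ is optimal among edge shifts.

\section{Rigid subshifts and bidimension triples}

\begin{definition}
A word $w\in B_l(\Lambda)$ is \emph{replaceable} by $w'\in\Sigma^l\setminus\{w\}$ if $x^-wx^+\in\Lambda$ implies $x^-w'x^+\in\Lambda$ for all left infinite $x^-$ and right infinite $x^+$. The subshift $\Lambda$ is \emph{rigid} if it has no replaceable word.
\end{definition}

Replaceability is containment of extender sets, a relation studied in \cite{GP}. For any subshift we define a closed, shift invariant, possibly empty set
\[
\Lambda^\circ=\{x\in\Lambda\mid\text{the singleton }\{x_I\}\text{ belongs to }V_{|I|}\text{ for every interval }I\}.
\]

\begin{lemma}\label{lem:rigid}
A subshift $\Lambda$ is rigid if and only if $\Lambda^\circ=\Lambda$. This is the case if $\Lambda$ is minimal, or if $\Lambda$ has zero entropy and an invariant probability measure of full support.
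\end{lemma}

\begin{proof}
If $\{w\}$ is a vertex, then $w$ is not replaceable. Suppose that $w\in B_l(\Lambda)$ and $\{w\}$ is not a vertex. The cylinder $\{x\in\Lambda\mid x_{[1,l]}=w\}$ is then a finite union of closed sets, one for each $w'\ne w$, on which $w'$ can be substituted for $w$. One of these sets has an interior point, and so contains the cylinder of an admissible word $\mu w\nu$. This word is replaceable by $\mu w'\nu$. The first assertion follows.

Now let $w$ be replaceable by $w'$. Substituting $w'$ for an occurrence of $w$ preserves admissibility, and always moves a word in the same direction in the lexicographic order. After finitely many substitutions no occurrence of $w$ remains. So there are arbitrarily long admissible words avoiding $w$, and $\Lambda$ is not minimal.

Suppose that the cylinder of $w$ has measure $\varepsilon>0$ for an invariant probability measure. For each $n$, some point has at least $\varepsilon n$ occurrences of $w$ starting in $[1,n]$. At least $\varepsilon n/|w|$ of them are pairwise disjoint. Replacing arbitrary subsets of these gives $|B_{n+|w|}(\Lambda)|\ge2^{\varepsilon n/|w|}$, so the entropy is positive.
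\end{proof}

Let $(\cM^-,\cM^+)$ be the canonical bisystem of an arbitrary subshift $\Lambda$. In the rest of this section intervals are nonempty. Let $I\subset J$, and let the parts of $J\setminus I$ to the left and right of $I$ have $i$ and $j$ elements. Put
\[
M_{I,J}(u,v)=|\{(\mu,\nu)\in\Sigma^i\times\Sigma^j\mid\mu^{-1}v\nu^{-1}=u\}|,
\qquad u\in V_{|I|},\ v\in V_{|J|}.
\]
This matrix is the product of $i$ factors $M^-$ and $j$ factors $M^+$, in any order. Let $(\Delta_\Lambda,\Delta_\Lambda^+)$ be the inductive limit, over all intervals $I$, of the ordered groups $\Z^{V_{|I|}}$ under the transposes of the $M_{I,J}$. Translation $I\mapsto I+1$ induces an automorphism $\delta_\Lambda$. Then $(\Delta_\Lambda,\Delta^+_\Lambda,\delta_\Lambda)$ is the \emph{bidimension triple} of \cite{Ma2}, where the limit is taken first to the left and then to the right.

Let $\cS_\Lambda$ be the additive monoid of positive homomorphisms $\Delta_\Lambda\to\Z$, with the topology of pointwise convergence. Its elements are the families $\chi=(\chi_I)$ with
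\[
\chi_I\in\Zp^{V_{|I|}},\qquad \chi_I=M_{I,J}\chi_J\quad(I\subset J).
\]
The map $T\chi=\chi\circ\delta_\Lambda$ is given by $(T\chi)_I=\chi_{I+1}$. Let $|u|$ be the number of words in a vertex $u$. Since $\sum_u|u|M_{I,J}(u,v)=|v|$, the integer
\[
\|\chi\|=\sum_{u\in V_{|I|}}|u|\,\chi_I(u)
\]
does not depend on $I$. It is additive, continuous and $T$-invariant, and it vanishes only at $0$.

For $x\in\Lambda^\circ$ let $\chi^x_I$ be the unit vector at the vertex $\{x_I\}$. The map $x\mapsto\chi^x$ is a homeomorphism of $\Lambda^\circ$ onto $\{\chi\in\cS_\Lambda\mid\|\chi\|=1\}$, and $T\chi^x=\chi^{\sigma(x)}$. The function $\|\cdot\|$ is not part of the data of the triple, so we need another description of this set. Call $\chi$ \emph{indecomposable} if it is nonzero and is not a sum of two nonzero elements of $\cS_\Lambda$.

\begin{lemma}\label{lem:points}
An element $\chi\in\cS_\Lambda$ satisfies $\|\chi\|=1$ if and only if every element of the closure of $\{T^k\chi\mid k\in\Z\}$ is indecomposable. Consequently, for any subshift, the bidimension triple determines $(\Lambda^\circ,\sigma)$ up to topological conjugacy.
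\end{lemma}

\begin{proof}
If $\|\chi\|=1$, then $\|\cdot\|=1$ on the orbit closure, which therefore consists of indecomposable elements. The element $0$ is not indecomposable. So let $\|\chi\|\ge2$.

Put $s(I)=\sum_u\chi_I(u)$. For $I\subset J$ all column sums of $M_{I,J}$ are at least $1$, so $s(I)\ge s(J)$. Choose $I_0$ minimizing $s$. If $J\supset I_0$ and $\chi_J(v)>0$, then the column $v$ of $M_{I_0,J}$ has sum $1$. This means that all words in $v$ agree outside $I_0$. For $I$ disjoint from $I_0$ we take $J\supset I\cup I_0$ and conclude that $\chi_I$ is supported on singleton vertices.

The coordinates of $T^k\chi$ are bounded by $\|\chi\|$. Hence $T^k\chi$ has a limit point $\psi\in\cS_\Lambda$ as $k\to\infty$. We have $\|\psi\|=\|\chi\|\ge2$, and every $\psi_I$ is supported on singleton vertices. Since $\psi_I=M_{I,J}\psi_J$, each word $w$ with $\psi_I(\{w\})>0$ extends to a word $w'$ with $\psi_J(\{w'\})>0$. Extending successively, we find $x\in\Lambda^\circ$ such that $\psi_I(\{x_I\})\ge1$ for all $I$. Then $\psi=\chi^x+(\psi-\chi^x)$ is a sum of two nonzero elements of $\cS_\Lambda$.
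\end{proof}

\begin{proposition}\label{prop:SE}
Suppose that the canonical bisystems of $\Lambda$ and $\Lambda'$ are shift equivalent of lag $\ell$. Then their bidimension triples are isomorphic. If $\Lambda$ is rigid, then so is $\Lambda'$, and $\rho(\Lambda,\Lambda')\le\ell$.
\end{proposition}

\begin{proof}
Let $(\cM^-,\cM^+)$ and $(\cN^-,\cN^+)$ be the two bisystems, and let $\cH,\cK$ satisfy \eqref{eq:SE}. Use the transpose of $H_{|I|}$ to map the group of $\Lambda$ at $I$ into the group of $\Lambda'$ at $I+[-\ell,0]$. Use the transpose of $K_{|I|}$ to map the group of $\Lambda'$ at $I$ into the group of $\Lambda$ at $I+[0,\ell]$. By \eqref{eq:SE}, these positive maps commute with the connecting maps, and their compositions are the connecting maps from $I$ to $I+[-\ell,\ell]$. They also commute with translation. So they induce mutually inverse isomorphisms of the triples. The dual maps are
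\[
(K\chi)_I=K_{|I|}\chi_{I+[0,\ell]},\qquad
(H\psi)_I=H_{|I|}\psi_{I+[-\ell,0]}
\qquad(\chi\in\cS_\Lambda,\ \psi\in\cS_{\Lambda'}).
\]

By Lemma \ref{lem:points} there is a conjugacy $h:\Lambda^\circ\to(\Lambda')^\circ$ with $K\chi^x=\chi^{h(x)}$. In other words,
\begin{equation}\label{eq:column}
\text{the column }\{x_{I+[0,\ell]}\}\text{ of }K_{|I|}\text{ is the unit vector at }\{h(x)_I\}.
\end{equation}
Thus $x_{[0,\ell]}$ determines $h(x)_0$. In the same way $h(x)_{[-\ell,0]}$ determines $x_0$, so $h$ has type $(\ell,\ell)$.

Assume that $\Lambda=\Lambda^\circ$. It remains to show that each $w\in B_n(\Lambda')$ occurs in $(\Lambda')^\circ$. Here we use the specifications. By \eqref{eq:SE},
\begin{equation}\label{eq:transfer}
\cH_\ell\,\cN^+_{2\ell,2\ell+n}\,\cK_{2\ell+n}\simeq\cM^+_{\ell,\ell+n}(\cM^-\cM^+)^\ell,
\end{equation}
where rows are indexed by $V_\ell$ and columns by $V_{3\ell+n}$. The word $w$ occurs in $\cN^+_{2\ell,2\ell+n}$, because some vertex of level $2\ell+n$ contains a word ending in $w$. The matrix $\cH_\ell$ has no zero column, since $\cK_0\cH_\ell$ has none. The matrix $\cK_{2\ell+n}$ has no zero row, since $\cK_{2\ell+n}\cH_{3\ell+n}$ has none. Hence a word of the form $cwd$ occurs on the left of \eqref{eq:transfer}. Let $\omega$ be the word that corresponds to it on the right.

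The letters of $\omega$ coming from the factors $\cM^-$, read backwards, form a word $\mu$. Those coming from the factors $\cM^+$ form a word $\nu$. The word $\omega$ occurs in a column $v$ exactly when $\mu^{-1}v\nu^{-1}\ne\emptyset$. So some $z\in B_{3\ell+n}(\Lambda)$ begins with $\mu$ and ends with $\nu$. By rigidity $\{z\}$ is a vertex, and $\omega$ occurs in the column $\{z\}$. Therefore $cwd$ occurs in the column $\{z\}$ on the left.

By \eqref{eq:column}, the only nonzero entry in the column $\{z\}$ of $\cK_{2\ell+n}$ lies in a row $\{z'\}$, where $z'$ is a word of $(\Lambda')^\circ$. So $w$ occurs in the column $\{z'\}$ of $\cN^+_{2\ell,2\ell+n}$. This says that $w$ is a suffix of $z'$.
\end{proof}

\begin{theorem}\label{thm:rigid}
For a rigid subshift $\Lambda$ and any subshift $\Lambda'$, topological conjugacy, strong shift equivalence of the canonical bisystems, and shift equivalence of the canonical bisystems are equivalent conditions. A shift equivalence of lag $\ell$ yields $\pr(\Lambda,\Lambda')\le3\ell$. The bidimension triple is a complete conjugacy invariant of rigid subshifts.
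\end{theorem}

\begin{proof}
Conjugacy implies strong shift equivalence by Lemma \ref{lem:upper} and Proposition \ref{prop:Ma} (iii), and strong shift equivalence implies shift equivalence. A shift equivalence of lag $\ell$ gives $\rho\le\ell$ by Proposition \ref{prop:SE}. So the subshifts are conjugate, and $\pr\le3\ell$ by Theorem \ref{thm:steps}. The last assertion follows from the first part of Proposition \ref{prop:SE} and Lemmas \ref{lem:rigid} and \ref{lem:points}.
\end{proof}

\section{Strong shift equivalence without topological conjugacy}

For a square matrix $A$ with positive integer entries, let $\Lambda_A$ be the edge shift of the graph with $A(i,j)$ edges from $i$ to $j$. It is mixing. A linear map on $M_n(\Z)$ is called \emph{nonnegative} if it preserves the set of matrices with nonnegative entries. We first reduce our problem to linear algebra.

\begin{lemma}\label{lem:linear}
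Let $A,B$ be $n\times n$ matrices with positive integer entries. Suppose that nonnegative linear maps $H,K:M_n(\Z)\to M_n(\Z)$ satisfy, for all $X$,
\begin{equation}\label{eq:linear}
\begin{aligned}
H(BX)&=AH(X),& H(XB)&=H(X)A,& H(K(X))&=AXA,\\
K(AX)&=BK(X),& K(XA)&=K(X)B,& K(H(X))&=BXB.
\end{aligned}
\end{equation}
Then the canonical bisystems of $\Lambda_A$ and $\Lambda_B$ are strong shift equivalent in $1$-step.
\end{lemma}

\begin{proof}
For $l\ge1$, the vertices of level $l$ of $\Lambda_A$ are the $n^2$ sets of all paths of length $l$ from $i$ to $j$. Identify this vertex with the matrix unit $E_{ji}$. Then $\cM^\pm_{l,l+1}$ does not depend on $l\ge1$, and we call it $\cM^\pm$. Deleting a last edge $j'\to j$ changes $E_{ji}$ into $E_{j'i}$, and deleting a first edge $i\to i'$ changes it into $E_{ji'}$. So, as linear maps on $M_n(\Z)$,
\[
M^+(X)=AX,\qquad M^-(X)=XA.
\]
At level $0$ we have $\cM^\pm_{0,1}=\tau\cM^\pm$, where $\tau$ is the row vector of the trace. Indeed, the entry of either side at $E_{ji}$ is the sum of the edges from $i$ to $j$. The bisystem $(\cN^-,\cN^+)$ of $\Lambda_B$ has the same description.

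Regard $H$ and $K$ as $n^2\times n^2$ matrices. Replace each entry $k$ by a sum of $k$ new symbols, using no symbol twice, and call the results $\cH$ and $\cK$. By \eqref{eq:linear}, in each of the pairs
\[
(\cH\cK,\ \cM^-\cM^+),\quad(\cK\cH,\ \cN^-\cN^+),\quad
(\cM^\pm\cH,\ \cH\cN^\pm),\quad(\cN^\pm\cK,\ \cK\cM^\pm)
\]
corresponding entries have equally many terms.

In none of these products does a word occur more than once in the whole matrix. To see this, note that a symbol of $\cH$ or $\cK$ determines its row and column, while a symbol of $\cM^\pm$ or $\cN^\pm$ occurs at most once in each row and in each column. This covers every product with a factor $\cH$ or $\cK$. A word $\beta\alpha$ in $\cM^-\cM^+$ or $\cN^-\cN^+$ lies in the column $E_{ji}$, where $i$ is the source of $\beta$ and $j$ is the terminal vertex of $\alpha$. So it too occurs only once.

Matching the terms entry by entry therefore defines a specification for each of the six pairs. Put $\cH_l=\cH$ and $\cK_l=\cK$ for $l\ge1$, and put $\cH_0=\tau\cH$ and $\cK_0=\tau\cK$. Then \eqref{eq:SE} holds with $\ell=1$ at all levels $l\ge1$. Multiplying on the left by $\tau$ gives it at level $0$, with the same specifications.
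\end{proof}

Factorizations $A=RS$, $B=SR$ give the solution $H(X)=RXS$, $K(X)=SXR$ of \eqref{eq:linear}. We will find solutions that have no such origin. In a basis of eigenvectors they multiply the entries of $X$ by numbers $u_{ij}$ that satisfy the cocycle identity $u_{ij}u_{jk}=u_{ik}$ only modulo an integer. The idea is borrowed from descent theory, where an isomorphism between two pullbacks need not descend unless it satisfies the cocycle condition.

Fix $r\ge2$. By Dirichlet's theorem and the Chinese remainder theorem we can choose primes successively as follows:
\begin{enumerate}
\item $p\ne q$, both congruent to $1$ modulo $2r$;
\item $a_1$, a primitive root modulo $q$, with $a_1\equiv1\pmod p$;
\item $a_2$, a primitive root modulo $p$, with $a_2\equiv1\pmod q$;
\item $a_0>\max(a_1,a_2)$, with $a_0\equiv a_1a_2\pmod{p^2q^2}$.
\end{enumerate}
These five primes are distinct, and $a_0$ is a primitive root modulo both $p$ and $q$. We index coordinates by $0,1,2$. Put
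\[
g=(p-1)(q-1),\qquad D=\diag(a_0^g,a_1^g,a_2^g),
\]
and for $0\le t<r$ put
\begin{align*}
L_t&=\{x\in\Z^3\mid x_1\equiv a_0^tx_0\ (\mathrm{mod}\ p),\ x_2\equiv x_0\ (\mathrm{mod}\ q)\},\\
R_t&=\{X\in M_3(\mathbb Q)\mid XL_t\subset L_t\}.
\end{align*}
As $D$ is congruent to the identity modulo $pq$, it belongs to every ring $R_t$. Define a linear automorphism $\Phi$ of $M_3(\mathbb Q)$ by
\[
\Phi(X)_{ij}=u_{ij}X_{ij},\qquad
[u_{ij}]=\begin{bmatrix}1&a_0^{-1}&1\\ a_0&1&a_1a_2\\ 1&(a_1a_2)^{-1}&1\end{bmatrix}.
\]
It commutes with left and right multiplication by diagonal matrices.

\begin{lemma}\label{lem:integral}
For $0\le s,t<r$ and $k\ge r$ we have $D^k\Phi^{s-t}(R_t)D^k\subset R_s$.
\end{lemma}

\begin{proof}
An inclusion of lattices can be checked after localization at each prime $\pi$. We denote the localization by the subscript $(\pi)$.

If $\pi\ne p,q$, both $(R_s)_{(\pi)}$ and $(R_t)_{(\pi)}$ equal $M_3(\Z_{(\pi)})$. Our map multiplies the $(i,j)$ entry by $(a_ia_j)^{gk}u_{ij}^{s-t}$, which is an integer because $|s-t|<k$.

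Let $\pi\in\{p,q\}$, and put $W=\diag(1,a_0,1)^{s-t}$. Then $W(L_t)_{(\pi)}=(L_s)_{(\pi)}$, so $WXW^{-1}\in(R_s)_{(\pi)}$ for $X\in R_t$. For every $j$ we have $\pi\Z_{(\pi)}^3\subset(L_j)_{(\pi)}\subset\Z_{(\pi)}^3$, and hence
\[
\pi M_3(\Z_{(\pi)})\subset(R_j)_{(\pi)}\subset\pi^{-1}M_3(\Z_{(\pi)}).
\]
Since $a_0\equiv a_1a_2\pmod{\pi^2}$, the maps $\Phi^{s-t}$ and $X\mapsto WXW^{-1}$ multiply each entry by numbers that are congruent modulo $\pi^2\Z_{(\pi)}$. Thus for $X\in R_t$,
\[
\Phi^{s-t}(X)-WXW^{-1}\in\pi M_3(\Z_{(\pi)})\subset(R_s)_{(\pi)}.
\]
So $\Phi^{s-t}(X)\in(R_s)_{(\pi)}$. As $D\in R_s$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:basis}
There is a matrix $P_t$ whose columns form a basis of $L_t$ and for which all entries of $E_t=P_t^{-1}\diag(1,0,0)P_t$ are positive.
\end{lemma}

\begin{proof}
The points of $L_t$ in the plane $x_0=1$ form the grid $\{1\}\times(a_0^t+p\Z)\times(1+q\Z)$. The point $e=(1,0,0)$ lies in the interior of a rectangle of this grid. Its coordinates relative to that rectangle are $i/p$ and $j/q$, with $0<i<p$ and $0<j<q$. Since $i/p\ne j/q$, it lies in the interior of one of the two triangles cut out by the main diagonal. Let the columns of $P_t$ be the vertices of this triangle. Their differences generate $\{0\}\times p\Z\times q\Z$, so they form a basis of $L_t$. The top row of $P_t$ is $(1,1,1)$, and the column vector $P_t^{-1}e$ consists of the barycentric coordinates of $e$. Hence $E_t=(P_t^{-1}e)(1,1,1)$ has positive entries.
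\end{proof}

Recall that nonnegative integer matrices $A,B$ are \emph{shift equivalent} if $AU=UB$, $U'A=BU'$, $UU'=A^n$ and $U'U=B^n$ for some nonnegative integer matrices $U,U'$ and some $n\in\N$. Conjugate edge shifts have shift equivalent matrices (\cite{Wi}, \cite[Chapter 7]{LM}).

\begin{theorem}\label{thm:counter}
For all sufficiently large $k$, the matrices
\[
A_t=P_t^{-1}D^{2k}P_t,\qquad 0\le t<r,
\]
have positive integer entries, and the canonical bisystems of any two of the edge shifts $\Lambda_{A_t}$ are strong shift equivalent in $1$-step. For $s\ne t$ the matrices $A_s,A_t$ are not shift equivalent. Hence $\Lambda_{A_s}$ and $\Lambda_{A_t}$ are not topologically conjugate, and their canonical bisystems are not properly strong shift equivalent.
\end{theorem}

\begin{proof}
Put
\[
H_{st}(X)=P_s^{-1}D^k\,\Phi^{s-t}(P_tXP_t^{-1})\,D^kP_s.
\]
We have $R_t=P_tM_3(\Z)P_t^{-1}$. So $A_t$ is an integer matrix, and by Lemma \ref{lem:integral} the map $H_{st}$ preserves $M_3(\Z)$ for $k\ge r$. As $k\to\infty$, the matrix $a_0^{-gk}D^k$ tends to $\diag(1,0,0)$. Since $u_{00}=1$, it follows that
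\[
a_0^{-2gk}A_t\longrightarrow E_t,\qquad
a_0^{-2gk}H_{st}(X)\longrightarrow\tr(E_tX)E_s.
\]
By Lemma \ref{lem:basis}, these limits have positive entries when $X$ is a matrix unit. So for large $k$ every $A_t$ has positive entries and every $H_{st}$ is nonnegative. Because $\Phi$ commutes with multiplication by $D$ on either side,
\begin{gather*}
H_{st}(A_tX)=A_sH_{st}(X),\qquad H_{st}(XA_t)=H_{st}(X)A_s,\\
H_{st}(H_{ts}(X))=A_sXA_s.
\end{gather*}
Lemma \ref{lem:linear}, with $H=H_{st}$ and $K=H_{ts}$, gives the strong shift equivalences in $1$-step.

Suppose that $U,U'$ give a shift equivalence between $A_s$ and $A_t$, with $UU'=A_s^n$. The matrices $F=P_sUP_t^{-1}$ and $F'=P_tU'P_s^{-1}$ commute with $D^{2k}$, so they are diagonal. They satisfy $FL_t\subset L_s$ and $F'L_s\subset L_t$. Each coordinate projection maps $L_s$ and $L_t$ onto $\Z$, so $F$ and $F'$ have integer entries. From $FF'=D^{2kn}$ we obtain
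\[
F=\diag(\pm a_0^{e_0},\pm a_1^{e_1},\pm a_2^{e_2}),\qquad e_i\in\Zp.
\]
Now $F$ maps $(1,a_0^t,1)\in L_t$ into $L_s$. Since $a_1\equiv1\pmod p$ and $a_2\equiv1\pmod q$, this yields
\[
a_0^{e_0+s-t}\equiv\pm1\pmod p,\qquad a_0^{e_0}\equiv\pm1\pmod q.
\]
As $a_0$ is a primitive root for both primes, $(p-1)/2$ divides $e_0+s-t$ and $(q-1)/2$ divides $e_0$. Both $(p-1)/2$ and $(q-1)/2$ are multiples of $r$. Hence $r$ divides $s-t$, and $s=t$.

For $s\ne t$ the edge shifts are therefore not conjugate, and Proposition \ref{prop:Ma} (ii) excludes a properly strong shift equivalence.
\end{proof}

By Proposition \ref{prop:SE}, the subshifts $\Lambda_{A_t}$ also have isomorphic bidimension triples. Thus rigidity cannot be dropped from any assertion of Theorem \ref{thm:rigid}.

\begin{remark}
We have made no use of the $C^*$-algebras $\mathcal O^+_{\mathfrak L^-}$ of \cite[Section 7]{Ma}. Their Morita equivalence class is not preserved by properly strong shift equivalence, contrary to \cite[Theorem 1.4]{Ma}. Consider the full $2$-shift and its $2$-block presentation $\Gamma'$, which are related by one bipartite code.

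The canonical bisystem of the full $2$-shift has one vertex at each level. The generators $S_\alpha$ of its algebra are two isometries with orthogonal ranges, so the algebra is infinite. For $\Gamma'$ every vertex of level $1$ is a singleton. In an edge $(\omega,\alpha,\omega')$ of the continuous graph $E^+_{\mathfrak L^-}$, both $\alpha$ and the last label $\beta_0$ of $\omega'$ belong to the vertex $u'_1$ of level $1$. Hence $\alpha=\beta_0$. The system $(X^+_{\mathfrak L^-},\sigma_{\mathfrak L^-})$ is then the two-sided shift $\Gamma'$ itself, and the algebra is $C(\Gamma')\rtimes\Z$. It has a faithful tracial state, so it is stably finite and is not Morita equivalent to the first algebra.
\end{remark}

\end{document}
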